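\documentclass[12pt,a4paper,reqno]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\org}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\jbf}{\mathbf{j}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\coex}{\mathscr{C}}
\newcommand{\axis}{\mathscr{A}}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\begin{document}

\title{A short proof of the half-plane theorem\\ for the two-type Richardson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the two-type Richardson model, two infections compete for the sites of a lattice. Ahlberg, Deijfen and Hoffman proved that, when started side by side on the boundary of the half-plane $\Z\times\Z_+$, both can grow forever precisely when their intensities agree. We give a short proof of this theorem from the shape theorem, Birkhoff's ergodic theorem and L\'evy's zero-one law.
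\end{abstract}

\section{Introduction}

The two-type Richardson model goes back to a 1998 paper of H\"aggstr\"om and Pemantle~\cite{HP98}. Each site of a lattice is either uninfected or carries an infection of type 1 or type 2. A site of type $i$ passes its infection to each uninfected neighbor at rate $\lambda_i>0$, and never changes type. We choose the unit of time so that $\lambda_1=1$, and write $\lambda_2=\lambda$. A type \emph{survives} if it infects infinitely many sites, and \emph{coexistence} is the event $\coex$ that both types survive.

H\"aggstr\"om and Pemantle conjectured that $\Pr(\coex)>0$ exactly when $\lambda=1$. They showed that coexistence is possible on $\Z^2$ for $\lambda=1$, and proofs valid in all dimensions were found by Garet and Marchand~\cite{GM05}, Hoffman~\cite{Hof05}, and Deijfen and H\"aggstr\"om~\cite{DH07}. In the other direction, coexistence was excluded in~\cite{HP00} for all $\lambda$ outside a countable set. A recent preprint of Amir, Elboim and Kozma~\cite{AEK} excludes it on $\Z^2$ for every $\lambda\neq1$. Their argument combines a Mermin--Wagner type perturbation with fluctuation bounds for passage times and, in its present version, with the strict convexity of the limit shape announced in~\cite{OAI}.

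The subject of this note is the following theorem of Ahlberg, Deijfen and Hoffman~\cite{ADH} on the half-plane $\Z\times\Z_+=\{(x,y)\in\Z^2:y\ge0\}$.

\begin{thm}\label{thm:main}
Let $\lambda>0$, and start the model on $\Z\times\Z_+$ with type 1 at $(0,0)$ and type 2 at $(1,0)$. Then $\Pr(\coex)>0$ if and only if $\lambda=1$.
\end{thm}

The reflection $(x,y)\mapsto(1-x,y)$ exchanges the two starting sites, so after a change of time we may assume throughout that $\lambda\ge1$.

We keep the starting point of~\cite{ADH}: by planarity, type 2 can survive only by taking the whole positive horizontal axis. The proof in~\cite{ADH} then uses Busemann functions and a resampling argument to show that type 2 is infinitely often the first to cross a suitably tilted line. A second modification argument gives type 2 a chance to capture a wide strip on each such occasion, and the strip is finally enlarged through a sequence of cones. That scheme, inspired by Blair-Stahn~\cite{BS}, counts the opportunities of the strong type. We count those of the weak type instead. This is easier, since type 1 wins by taking a single site of the positive axis, which is a local event. For $\lambda>1$ the argument runs as follows.

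\begin{description}
\item[Step (i)] If type 2 takes the positive axis, then type 1 eventually has no short route of uninfected sites to it. This is L\'evy's zero-one law.
\item[Step (ii)] Type 1 can touch a geodesic between two nearby sites of the axis only if it has had such a route. Hence the axis is infected at the full speed of type 2.
\item[Step (iii)] The speed of the infection is continuous in the direction, and is never strictly between the speeds of the two types. So if type 1 survives, then the infection has the speed of type 1 in every direction.
\end{description}

Steps (ii) and (iii) together rule out coexistence. The proof needs no Busemann functions, no time constants of strips, no modification of edge weights and no information about the boundary of the limit shape.

Zero-one arguments like that of step (i) are standard, and the new point is the use made of it in step (ii). The conclusion of step (iii) is due, in the full lattice, to H\"aggstr\"om and Pemantle~\cite{HP00}. It was sharpened by Garet and Marchand~\cite{GM08}, and the last lemma of~\cite{ADH} is a half-plane counterpart. Here the intermediate value theorem replaces the geometric constructions of the earlier proofs. For $\lambda=1$ we use the averaging argument of~\cite{GM05,Hof05}, applied to two adjacent intervals so that the Markov property finishes the proof.

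Section~\ref{sec:prel} sets up the notation and states the shape theorem. Steps (i) and (ii) are carried out in Sections~\ref{sec:zeroone} and~\ref{sec:speed}. Section~\ref{sec:proof} contains the case $\lambda=1$, step (iii) and the conclusion.

\section{Preliminaries}\label{sec:prel}

We write $\nbf=(n,0)$, and call $\{\nbf:n\ge1\}$ the \emph{positive axis}. Give the edges of $\Z\times\Z_+$ independent exponential weights $\tau(e)$ of mean one. The \emph{passage time} $T(x,y)$ is the infimum of the total weight over all paths from $x$ to $y$ in the half-plane, and $T(I,y)=\min_{x\in I}T(x,y)$ for a finite set $I$. When a point of $\R\times[0,\infty)$ is used as a site, its coordinates are rounded down.

The one result that we import from first-passage percolation is the shape theorem for the half-plane~\cite{Ahl15}: there is a deterministic norm $\mu$ on $\R^2$ such that, almost surely,
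\begin{equation}\label{eq:shape}
\max\big\{|T(x,y)-\mu(y-x)|:x,y\in\Z\times\Z_+,\ |x|,|y|\le r\big\}=o(r)\quad\text{as }r\to\infty.
\end{equation}
The same input is used in~\cite{ADH}.\footnote{It appears there as equation (3), quoted from \cite[Proposition~15]{Ahl15}, in the following form. For each $\varepsilon>0$, almost surely, $|T(x,y)-\mu(y-x)|<\varepsilon\max\{|y|,|y-x|\}$ for all $x$ and all but finitely many $y$. Since $T$ is symmetric, this gives~\eqref{eq:shape}.} By~\eqref{eq:shape}, balls in the metric $T$ are finite. Hence $T(x,y)$ is attained by a path, the \emph{geodesic}, which is almost surely unique. With $\mu_0=\mu(\one)$ and $M_k=\max_{1\le j\le k}T(\org,\jbf)$, we also have
\begin{equation}\label{eq:L1}
\frac{T(\org,\kbf)}{k}\to\mu_0\quad\text{and}\quad\frac{M_k}{k}\to\mu_0\quad\text{in }L^1.
\end{equation}
Indeed, both ratios converge almost surely by~\eqref{eq:shape}. They are bounded in $L^2$, being at most the average weight of the $k$ axis edges from $\org$ to $\kbf$.

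We use the standard construction of the two-type process from the weights. If a site $x$ receives type $i$ at time $\sigma(x)$, then it infects a neighbor $y$ at time $\sigma(x)+\tau(xy)/\lambda_i$, unless $y$ is infected earlier. The initial sites have $\sigma=0$. Every site is eventually infected, but only finitely many by any given time. When no time is specified, the type of a site means its eventual type. The construction has the following two properties.

\begin{description}
\item[(A)] For all sites $x$ and $y$ we have $\sigma(y)\le\sigma(x)+T(x,y)$. If all sites on the geodesic from $x$ to $y$ have type 2, then $\sigma(y)\le\sigma(x)+T(x,y)/\lambda$.
\item[(B)] Every type 1 site $w$ is joined to $\org$ by a path of type 1 sites, its \emph{infection path}, such that $T(z,w)\le\sigma(w)-\sigma(z)$ for each $z$ on the path. In particular, $\sigma(w)\ge T(\org,w)$.
\end{description}

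For (A), sum the inequality $\sigma(y)\le\sigma(x)+\tau(xy)/\lambda_i$, valid for neighbors $x,y$ with $x$ of type $i$, along the geodesic. For (B), trace the infection of $w$ back to its source. Along this path $\sigma$ increases by exactly $\tau(e)$ over each edge $e$.

\section{A zero-one lemma}\label{sec:zeroone}

Let $\axis$ be the event that type 2 takes the whole positive axis. An \emph{opening} of length $\ell\ge1$, at a given time, is a self-avoiding path $z_0,z_1,\dots,z_\ell$ ending on the positive axis such that, at that time, $z_0$ has type 1 and $z_1,\dots,z_\ell$ are uninfected.

\begin{lma}\label{lma:opening}
Almost surely on $\axis$, there is for every $L\ge1$ a time $t_L\in[0,\infty)$ after which there is no opening of length at most $L$.
\end{lma}

\begin{proof}
Let $\mathcal F_m$ be the $\sigma$-field generated by the sites and types of the first $m$ infections. Suppose that after the $m$th infection there is an opening $z_0,\dots,z_\ell$ with $\ell\le L$. The sites $z_1,\dots,z_\ell$ are infected at total rate at most $4\lambda L$, and $z_1$ receives type 1 at rate at least one, whatever happens elsewhere. So with probability at least $1/(4\lambda L)$, the next infection among these sites is that of $z_1$ by type 1. Repeating this along the path, we see that type 1 takes $z_\ell$ with probability at least $(4\lambda L)^{-L}$. For such $m$ we therefore have
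$$
\Pr(\axis\mid\mathcal F_m)\le1-(4\lambda L)^{-L}.
$$
By L\'evy's zero-one law, $\Pr(\axis\mid\mathcal F_m)\to1$ almost surely on $\axis$, and then there are only finitely many such $m$.
\end{proof}

\section{A speed lemma}\label{sec:speed}

We next show that, on $\axis$, the presence of type 1 does not slow type 2 down along the axis.

\begin{lma}\label{lma:speed}
Almost surely on $\axis$, we have $\limsup_{n\to\infty}\sigma(\nbf)/n\le\mu_0/\lambda$.
\end{lma}

\begin{proof}
Fix $k,L\ge1$. For $j\ge0$ let $x_j=(jk,0)$, let $\Gamma_j$ be the geodesic from $x_j$ to $x_{j+1}$, and set
$$
X_j=T(x_j,x_{j+1}),\qquad B_j=\{z:T(x_j,z)\le2X_j\},\qquad s_j=\min_{z\in\Gamma_j}\sigma(z).
$$
The ball $B_j$ is finite and contains $\Gamma_j$.

\medskip
\noindent\emph{Claim. If $s_j>0$ and $\Gamma_j$ contains a type 1 site, then just before time $s_j$ there is an opening of length at most $|B_j|$.}
\medskip

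Let $w\in\Gamma_j$ have type 1. By (A) we have $\sigma(w)\le s_j+X_j$. Let $z_0$ be the last site on the infection path from $\org$ to $w$ with $\sigma(z_0)<s_j$. By (B), each later site $z$ on this path satisfies
$$
T(z,w)\le\sigma(w)-\sigma(z)\le\sigma(w)-s_j\le X_j,
$$
and so lies in $B_j$. Follow the infection path from $z_0$ to $w$, continue along $\Gamma_j$ to $x_j$, and erase any loops; see Figure~\ref{fig}. All sites after $z_0$ on the resulting path lie in $B_j$ and are uninfected before time $s_j$. Its endpoint $x_j$ is on the positive axis, as $s_j>0$ forces $j\ge1$. This proves the claim.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.85]
\draw[->] (-5.2,0) -- (5.7,0);
\draw[dashed] (-4.5,0) to[out=80,in=180] (-.5,2.3);
\draw[very thick] (-.5,2.3) to[out=0,in=110] (2.2,1.1);
\draw[very thick] (0,0) to[out=50,in=180] (2.2,1.1);
\draw (2.2,1.1) to[out=0,in=130] (4.5,0);
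\fill (-4.5,0) circle (.07) node[below] {$\org$};
\fill (0,0) circle (.07) node[below] {$x_j$};
\fill (4.5,0) circle (.07) node[below] {$x_{j+1}$};
\fill (-.5,2.3) circle (.07) node[above] {$z_0$};
\fill (2.2,1.1) circle (.07) node[above right] {$w$};
\draw (4.2,.95) node {$\Gamma_j$};
\end{tikzpicture}
\end{center}
\caption{Just before time $s_j$, the dashed path has type 1 and the thick path is an opening.}
\label{fig}
\end{figure}

Now suppose that $\axis$ occurs, and take $t_L$ from Lemma~\ref{lma:opening}. If $|B_j|\le L$, then $\Gamma_j$ stays within $L$ steps of $x_j$. If moreover $j$ is large, then $\Gamma_j$ misses the finitely many sites infected by time $t_L$. Thus $s_j>t_L$, and by the claim all sites of $\Gamma_j$ have type 2. Hence (A) gives, for all large $j$,
$$
\sigma(x_{j+1})-\sigma(x_j)\le X_j/\lambda+X_j\,\ind_{\{|B_j|>L\}}.
$$
The pairs $(X_j,|B_j|)$ are obtained by applying a fixed function to horizontal shifts of the weights, so they form a stationary ergodic sequence. By Birkhoff's theorem, almost surely on $\axis$,
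$$
\limsup_{n\to\infty}\frac{\sigma(\nbf)}{n}=\limsup_{j\to\infty}\frac{\sigma(x_j)}{jk}\le\frac{\E[T(\org,\kbf)]}{\lambda k}+\frac{\E\big[X_0\,\ind_{\{|B_0|>L\}}\big]}{k},
$$
where the equality follows from (A) and~\eqref{eq:shape}. The last term vanishes as $L\to\infty$, since $X_0$ is integrable and $B_0$ is finite. Finally let $k\to\infty$ and use~\eqref{eq:L1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with equal intensities, where the averaging idea is that of Garet and Marchand~\cite{GM05} and Hoffman~\cite{Hof05}.

\begin{proof}[Proof of the {\rm if}-direction of Theorem~\ref{thm:main}]
Let $\lambda=1$. For $k\ge1$, consider the process started with type 1 on $I=\{\nbf:-k<n\le0\}$ and type 2 on $J=I+\kbf$. The original process reaches this configuration with positive probability. By the Markov property, it suffices to find one $k$ for which the new process has coexistence with positive probability. Its two types play symmetric roles, so it is enough that the event $G_k$ that type 2 survives has probability greater than $1/2$.

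Let $D_n=T(I,\nbf)-T(J,\nbf)$. Since $\org\in I$, the triangle inequality gives $D_n\le M_k$. If $\nbf$ has type 1, then $T(I,\nbf)\le\sigma(\nbf)\le T(J,\nbf)$, so that $D_n\le0$. Therefore
$$
\limsup_{n\to\infty}D_n\le M_k\,\ind_{G_k}.
$$
Put $a_n=\E[T(I,\nbf)]$. This differs from $\E[T(\org,\nbf)]$ by at most $k$, so $a_n/n\to\mu_0$ by~\eqref{eq:L1}. Translation invariance gives $\E[D_n]=a_n-a_{n-k}$, and by telescoping the Ces\`aro averages of $\E[D_n]$ converge to $k\mu_0$. Fatou's lemma, applied to $M_k-D_n$, now yields
$$
k\mu_0\le\limsup_{n\to\infty}\E[D_n]\le\E[M_k\,\ind_{G_k}]\le k\mu_0\,\Pr(G_k)+\E|M_k-k\mu_0|.
$$
Dividing by $k\mu_0$ and using~\eqref{eq:L1}, we find that $\Pr(G_k)\to1$ as $k\to\infty$.
\end{proof}

It remains to carry out step (iii). On the arc $S=\{u\in\R\times[0,\infty):\mu(u)=1\}$, define the inverse speed of the infection by
$$
f(u)=\limsup_{r\to\infty}\frac{\sigma(ru)}{r}.
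$$

\begin{lma}\label{lma:gap}
Let $\lambda>1$. Almost surely, if type 1 survives, then $f(u)=1$ for all $u\in S$.
\end{lma}

\begin{proof}
Fix a realization in which~\eqref{eq:shape} holds; the rest of the proof is deterministic. By (A) and~\eqref{eq:shape} we have $0\le f\le1$ and $|f(u)-f(v)|\le\mu(u-v)$, so $f$ is continuous. Given $u\in S$, let $d(r)$ be the distance, in the norm $\mu$, from $ru$ to the set of type 1 sites. Note that $d(r)\le r$, since $\org$ has type 1. There are two cases.

\smallskip
\emph{Case 1: $\liminf_{r\to\infty}d(r)/r=0$.} Let $w$ be a type 1 site closest to $ru$. By (A), (B) and~\eqref{eq:shape},
$$
\sigma(ru)\ge\sigma(w)-T(ru,w)\ge T(\org,w)-T(ru,w)\ge r-2d(r)-o(r).
$$
Hence $f(u)=1$.

\smallskip
\emph{Case 2: there is $\delta>0$ such that $d(r)\ge2\delta r$ for all large $r$.} By~\eqref{eq:shape}, the geodesic from $ru$ to $(1+\delta)ru$ has weight $\delta r+o(r)$. Also by~\eqref{eq:shape}, any path from $ru$ has collected weight at least $2\delta r-o(r)$ when it first reaches $\mu$-distance $2\delta r$ from $ru$. So for large $r$ the geodesic does not get that far, and all its sites have type 2. By (A),
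$$
\sigma\big((1+\delta)ru\big)\le\sigma(ru)+\delta r/\lambda+o(r).
$$
Dividing by $r$ and taking upper limits gives $(1+\delta)f(u)\le f(u)+\delta/\lambda$, that is, $f(u)\le1/\lambda$.

\smallskip
Thus the continuous function $f$ takes no value in $(1/\lambda,1)$. If type 1 survives, then by compactness there are type 1 sites $w_m$ such that $\mu(w_m)\to\infty$ and $w_m/\mu(w_m)$ converges to some $u\in S$. Taking $r=\mu(w_m)$ shows that this $u$ falls under Case 1, so $f(u)=1$. Since $S$ is connected, $f=1$ on all of $S$.
\end{proof}

\begin{proof}[Proof of the {\rm only if}-direction of Theorem~\ref{thm:main}]
Let $\lambda>1$. If type 1 takes a site $\nbf$ with $n\ge2$, then its infection path from $\org$ to $\nbf$ separates $\one$ from infinity in the half-plane. The type 2 sites form a connected set that contains $\one$ and avoids this path, so they are finite in number. Hence $\coex\subset\axis$. Almost surely on $\coex$, Lemma~\ref{lma:speed} therefore gives $f(\one/\mu_0)\le1/\lambda<1$, whereas Lemma~\ref{lma:gap} gives $f(\one/\mu_0)=1$. It follows that $\Pr(\coex)=0$.
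\end{proof}

\end{document}
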